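\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}(\mathbb{D})}
\newcommand{\len}{\operatorname{length}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf On the laminarity of limits of real surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the analyticity assumption from de Th\'elin's laminarity theorem. The limits of real surfaces of the ball that are holomorphic only asymptotically and in the mean, and whose genus is bounded by the area, are exactly the currents given by M\"obius-invariant measures on holomorphic discs. For embedded symplectic surfaces of $\C^2$, we find the exact integrability condition on the K\"ahler angle that makes the limit laminar.
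\end{abstract}

\noindent Keywords: currents, laminarity, limits of surfaces, Poincar\'e metric.\\
AMS: 32U40, 32Q65.

\section*{Introduction}

We study limits of real surfaces in the unit ball $B$ of $\C^N$, and ask when a bound on their topology forces the limit to be made of holomorphic discs.

For analytic curves $C_n$ of bounded area, the limit is analytic by Bishop's theorem \cite{Bi}. When the area $A_n$ is unbounded, one considers a limit $T$ of $[C_n]/A_n$. De Th\'elin \cite{dT1} proved that, for smooth curves in $\C^2$ of genus $O(A_n)$, the current $T$ is \emph{laminar} in the sense of Bedford, Lyubich and Smillie \cite{BLS}: it is an integral of holomorphic discs that do not cross. When crossings are allowed, one speaks of a \emph{woven} current \cite{Di}. Wermer's examples show that no faster growth of the genus can be allowed (see \cite{DS,dT2}).

We keep the bound on the genus and give up analyticity. A \emph{surface} of $B$ will be a smooth proper map $f:\Sigma\to B$ of area $A\in(0,\infty)$, where $\Sigma$ is an oriented real surface without boundary, possibly disconnected. We write $[\Sigma]$ for its current of integration and $\Sigma\cap U$ for $f^{-1}(U)$. Genera are summed over components. The \emph{defect} of the surface in Wirtinger's inequality is
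$$E=\int_\Sigma(1-\cos\theta)\,dA,$$
where $\theta$ is the K\"ahler angle. We call a current \emph{solenoidal} if it comes from a measure on the holomorphic maps $\D\to B$ that is invariant under $\Aut$ (see Section \ref{currents}). Such a current is woven, and its discs continue to complete hyperbolic leaves. Our first result is the following.

\begin{theorem}\label{one}
Let $\Sigma_n$ be surfaces of $B\subset\C^N$, of area $A_n$ and defect $E_n=o(A_n)$, such that $T_n=[\Sigma_n]/A_n$ converges to a current $T$. Assume that, for every $t<1$, the genus of $\Sigma_n\cap tB$ is $O(A_n)$. Then $T$ is solenoidal, and in particular woven.

Conversely, every solenoidal current of mass $1$ is such a limit.
\end{theorem}

No pointwise condition and no curvature bound is imposed on the surfaces. The condition $E_n=o(A_n)$ holds automatically when $T$ is a positive current of mass $1$, that is, when no mass is lost.

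Embeddedness alone does not make the limit laminar, because thin fingers can push all the intersections out of the ball. We give two ways of excluding this. Let $N_n(x,r)$ be the number of components of $\Sigma_n\cap\partial B(x,r)$.

\begin{theorem}\label{two}
In the first part of Theorem \ref{one}, assume that $N=2$ and that the $\Sigma_n$ are embedded. Then $T$ is laminar in each of the following cases.
\begin{enumerate}
\item[(a)] The $\Sigma_n$ are symplectic ($\cos\theta>0$) and $\int_{\Sigma_n}\Phi(1/\cos\theta)\,dA=O(A_n)$, for some nondecreasing $\Phi:[0,\infty)\to[1,\infty)$ such that
$$\int_0^\infty\frac{dy}{\Phi(y)}<\infty.$$
\item[(b)] The current $T$ charges no holomorphic disc, and $\int_KN_n(x,r)\,dx\,dr=O(A_n)$ for every compact subset $K$ of $\{r>0,\ |x|+r<1\}$.
\end{enumerate}
The condition on $\Phi$ is optimal: whenever the integral diverges, there are counterexamples to (a) of genus $0$.
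\end{theorem}

De Th\'elin's theorem is the case $\theta\equiv0$ of (a). Even in that case Theorem \ref{one} adds to its conclusion, since a closed laminar current need not be solenoidal. The bound on $N_n$ in (b) always holds for analytic curves. We do not know whether the assumption on $T$ in (b) can be dropped; without it we obtain the laminarity of the diffuse part of $T$. The proofs are written for an almost complex structure, so they apply locally on every almost complex manifold.

Criteria of this kind were obtained for entire curves in \cite{BLS} and by Cantat \cite{Can}, for algebraic curves by Dujardin \cite{Du1} and recently by Ji and Xie \cite{JX}, and in higher dimension by Dinh \cite{Di} and de Th\'elin \cite{dT2}. We refer to \cite{Du2} for a survey. All these results concern holomorphic objects. Almost holomorphic real surfaces were used by Cattalani \cite{Cat} to approximate closed positive currents, with no requirement on the genus.

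The usual proofs count the graphs above the squares of a grid, using the Riemann--Hurwitz formula or Ahlfors' theory. Our surfaces do not project as branched coverings, so we use their Poincar\'e metric instead. The idea of passing to invariant measures on a space of parametrized discs is borrowed from Gromov \cite{G} and Labourie \cite{L}, and solenoidal currents are a form of Sullivan's foliation cycles \cite{Su}. For graphs, the condition on $\Phi$ is Calder\'on's condition for the continuity of Sobolev functions \cite{Cal}.

Theorem \ref{one} also applies to analytic curves of large genus. Suppose that cutting $C_n$ along finitely many disjoint loops, of lengths $\ell_i$ with $\sum\ell_i^2=o(A_n)$, leaves genus $O(A_n)$. Capping these loops with cones shows that the limit is solenoidal.

The first section contains the preliminaries and an outline of the argument. The next two prove the theorems, and the last one gives the examples.

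\section{Preliminaries}

\subsection{Laminar and solenoidal currents}\label{currents}

We fix a smooth almost complex structure $J$ near $\overline B$ for which $|z|^2$ is strictly plurisubharmonic. This means that the forms
$$\lambda=-\tfrac14\,d|z|^2\circ J,\qquad\omega=d\lambda$$
satisfy $\omega(\xi,J\xi)>0$ for $\xi\neq0$. Every point of an almost complex manifold has a neighbourhood of this type. From now on, holomorphic means $J$-holomorphic.

Balls are Euclidean, but lengths and areas refer to the Hermitian metric $\|\xi\|^2=\omega(\xi,J\xi)$. Let $\omega_J$ be its fundamental form. On a surface we write $f^*\omega_J=\cos\theta\,dA$ and $f^*\omega=\tau\,dA$. For the standard structure, $\omega=\omega_J$ is the usual K\"ahler form and $\tau=\cos\theta$. For a general $J$, hypothesis (a) is to be read with $\tau$ in place of $\cos\theta$.

The letters $C,c$ denote positive constants independent of $n$. The cone over a closed curve $\gamma\subset\overline B$, with vertex on $\gamma$, has area at most $C\len(\gamma)^2$. Hence
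\begin{equation}\label{iso}
\Big|\int_\gamma\lambda\Big|\leq C\len(\gamma)^2.
\end{equation}
We shall construct some piecewise smooth surfaces. They become smooth, with the same area and current, after a reparametrization that is flat along the edges.

\begin{definition}
A current is {\bf woven} if it is an integral of currents of integration on holomorphic discs. In dimension $2$, it is {\bf laminar} if it is a countable sum of currents $\int[\Gamma]\,d\nu_j(\Gamma)$, where each $\nu_j$ is a finite measure on a family of disjoint holomorphic graphs over a square, and if any two of these graphs that meet intersect along a disc.
\end{definition}

This is the notion of laminarity used in \cite{dT1}. Let $\HH$ be the space of holomorphic maps $\D\to B$, with the topology of locally uniform convergence. We write $d\mu$ for the Poincar\'e area form, of curvature $-1$, on any hyperbolic Riemann surface.

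\begin{definition}
A current $T$ is {\bf solenoidal} if there is a positive Radon measure $m$ on $\HH$, invariant under $u\mapsto u\circ g$ for all $g\in\Aut$, such that $T=T_m$, where
$$\langle T_m,\varphi\rangle=\int_\HH\frac{u^*\varphi}{d\mu}(0)\,dm(u).$$
\end{definition}

The integrand is continuous with compact support, by Lemma \ref{compact} below. Invariance allows us to replace $0$ by any point of $\D$. So for every integrable function $k\geq0$ on $\D$,
\begin{equation}\label{kernel}
\int_\HH u_*(k[\D])\,dm(u)=\Big(\int_\D k\,d\mu\Big)T_m.
\end{equation}
We put $D=\frac12\D$. Taking $k=1_D$ shows that $T_m$ is woven. It is also closed: take for $k$ the indicator function of a geodesic triangle, and note that each side is reversed by an element of $\Aut$.

\subsection{Outline of the proof}

Consider the model case of analytic curves with first Betti number $O(A_n)$. Their universal coverings are elements of $\HH$, and the set of all these coverings carries a natural invariant measure. After division by $A_n$ this gives a measure $m_n$ with $T_{m_n}=T_n$. The mass of $\{u(0)\in tB\}$ is $\mu(\Sigma_n\cap tB)/A_n$, which is bounded by the Gauss--Bonnet formula and a Hardy inequality. Any limit $m$ of the $m_n$ then satisfies $T=T_m$.

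In general, a surgery is needed to pass from the genus to the Betti number. The coverings are then only almost holomorphic, and they converge in $W^{1,2}$ but not uniformly. This is enough for Theorem \ref{one}. It does not prevent disjoint discs from having limits that cross. In case (a) we recover uniform convergence. In case (b), linking numbers show that a crossing requires a finger of one disc to run along the other, and there are too few fingers for this.

\subsection{A little hyperbolic geometry}

Let $S$ be a Riemann surface whose components are hyperbolic.

\begin{lemma}\label{hardy}
If $\phi$ is a smooth function with compact support in $S$ and $|\phi|\leq1$, then
$$\int_S\phi^2\,d\mu\leq2\pi\,b_1(S)+4\int_S|d\phi|^2.$$
\end{lemma}

\begin{proof}
We may assume that $S$ is connected and $b_1(S)<\infty$. Suppose that a domain carries a function $h>0$ with $\Delta h\leq-h/4$ and zero normal derivative on the boundary. Expanding $|d\phi-\phi\,d\log h|^2\geq0$ and integrating by parts gives $\int\phi^2d\mu\leq4\int|d\phi|^2$ on that domain.

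For the disc and the punctured disc, take $h=\sqrt{\operatorname{Im}\zeta}$ in the half-plane model. Any other $S$ is the union of its convex core, of area $-2\pi\chi(S)\leq2\pi b_1(S)$, and of funnels with metric $dr^2+\cosh^2r\,ds^2$, $r\geq0$. On a funnel, take $h=(\cosh r)^{-1/2}$.
\end{proof}

The holomorphic coverings $p$ from $\D$ onto a component of $S$ are parametrized by the unit tangent bundle of $S$. Let $dp$ be the Liouville measure, normalized so that $p\mapsto p(0)$ sends it to $\mu$. It is invariant under $\Aut$. If $\nu$ is a finite measure on $S$ and $p^*\nu$ is its lift, then
\begin{equation}\label{average}
\int\Big(\int_\D k\;p^*\nu\Big)dp=\nu(S)\int_\D k\,d\mu.
\end{equation}
For measures with a density this is Fubini's theorem, and the general case follows by approximation.

\subsection{Almost holomorphic discs}

For a smooth map $u$ from a Riemann surface to $\overline B$, define in a holomorphic coordinate $x+iy$
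$$e(u)=\tfrac12(\|u_x\|^2+\|u_y\|^2)\,dx\,dy,\qquad\bar e(u)=\tfrac12\|u_y-Ju_x\|^2\,dx\,dy=e(u)-u^*\omega_J.$$
We have
\begin{equation}\label{omega}
u^*\omega=\big(\|u_x\|^2+\omega(u_x,u_y-Ju_x)\big)\,dx\,dy,\quad\text{hence}\quad e(u)\leq2u^*\omega+C\bar e(u).
\end{equation}
If $\eta$ has compact support, then $\int\eta^2u^*\omega=-\int2\eta\,d\eta\wedge u^*\lambda$. Since $\lambda$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cacc}
\int\eta^2e(u)\leq C\int|d\eta|^2+C\int\eta^2\bar e(u).
\end{equation}

Let $\overline\XX$ be the set of measurable maps $\D\to\overline B$, with the weak-$*$ topology of $L^\infty$. It is compact and metrizable, and the action of $\Aut$ on it is jointly continuous. Let $\XX$ be the open subset obtained by removing the constants with value in $\partial B$.

\begin{lemma}\label{compact}
Let $u_n$ be smooth maps converging to $u$ in $\overline\XX$, with $\bar e(u_n)\to0$ in $L^1_{loc}$. Then $u_n\to u$ strongly in $W^{1,2}_{loc}$, and $u$ either belongs to $\HH$ or is a constant in $\partial B$. If the $u_n$ are holomorphic, they converge in $C^\infty_{loc}$.
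\end{lemma}

\begin{proof}
By \eqref{cacc}, the convergence is weak in $W^{1,2}_{loc}$ and strong in $L^2_{loc}$. It follows that $u_y=J(u)u_x$ and, after an integration by parts, that $\int\eta^2u_n^*\omega\to\int\eta^2u^*\omega$. By \eqref{omega}, $\int\eta^2\|\partial_xu_n\|^2\to\int\eta^2\|u_x\|^2$. Write the metric at $z$ as $|R(z)\xi|^2$, with $R$ continuous and invertible. Then $\eta R(u_n)\partial_xu_n$ converges weakly in $L^2$ with convergence of the norms, hence strongly. So $\partial_xu_n$ converges strongly, and so does $\partial_yu_n$.

Since $e(u)=u^*\omega$, Stokes' formula and \eqref{iso} show that the energy $F(r)$ of $u$ on a disc of radius $r$ satisfies $F\leq CrF'$. By Morrey's lemma $u$ is H\"older continuous, and by elliptic regularity it is smooth (see \cite{Si}). The local bounds are uniform in $u$ by \eqref{cacc}, which proves the last assertion. Finally $\Delta|u|^2\,dx\,dy=4e(u)$, so $u$ is constant if it touches $\partial B$.
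\end{proof}

Thus $\HH$ is a closed subspace of $\XX$, and $\HH\cup\partial B$ is compact in $C^\infty_{loc}$. In particular $\{u\in\HH:u(K)\cap K'\neq\emptyset\}$ is compact when $K\subset\D$ and $K'\subset B$ are compact.

\section{Proof of Theorem \ref{one}}

\subsection{Simplifying the surfaces $\Sigma_n$}\label{simplify}

Let $f_n:\Sigma_n\to B$ be the given maps. We equip $\Sigma_n$ with the pulled-back metric if $f_n$ is an immersion. Otherwise we add to it a Riemannian metric so small that the total area is at most $(1+1/n)A_n$. In both cases $f_n$ is $1$-Lipschitz. For the associated conformal structure we therefore have
\begin{equation}\label{energy}
\int e(f_n)=O(A_n),\qquad\int\bar e(f_n)=o(A_n).
\end{equation}
We shall modify the surfaces so that the following property holds.
\begin{itemize}
\item[(P)] For every $t<1$, the set $\Sigma_n\cap tB$ lies in an open subset $S_n$ of $\Sigma_n$ with $b_1(S_n)=O(A_n)$.
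\end{itemize}

Put $\rho=|f_n|^2$, and let $\eps$ be the density of $\bar e(f_n)$. For a component $\gamma$ of a regular level set of $\rho$, set
$$a=\int_\gamma\frac{ds}{|\nabla\rho|},\qquad b=\int_\gamma|\nabla\rho|\,ds,\qquad\bar a=\int_\gamma\frac{\eps\,ds}{|\nabla\rho|}.$$
Then $\len(\gamma)^2\leq ab$. If $j$ is the complex structure of $\Sigma_n$, the forms $f_n^*\lambda$ and $-\frac14d\rho\circ j$ differ by at most $C\sqrt\eps$. Integrating them over $\gamma$ and using \eqref{iso}, we get $b\leq Cab+C\sqrt{\bar ab}$. If $Ca\leq1/2$, this gives $b\leq4C^2\bar a$. So every $\gamma$ satisfies
\begin{equation}\label{dichotomy}
a\geq c\qquad\text{or}\qquad\len(\gamma)^2\leq C\bar a.
\end{equation}

Fix $k\geq1$. By the coarea formula there is a regular level $\{|f_n|=t_k\}$, with $t_k\in[1-2\cdot4^{-k},1-4^{-k}]$ depending on $n$, on which $\sum_\gamma a=O(A_n)$ and $\sum_\gamma\bar a=o(A_n)$. Call a component \emph{small} if it satisfies the second inequality of \eqref{dichotomy} and its image has Euclidean diameter at most $4^{-k}$. The squares of the lengths of the small components have sum $o(A_n)$, and the number of the other components is $O(A_n)$.

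For each $k\leq k_n$, cut $\Sigma_n$ along the small components, and close the two sides of each cut with two oppositely oriented copies of a cone. The current is unchanged and the genus does not increase. If $k_n\to\infty$ slowly enough, the added area is $o(A_n)$.

Let $S_n$ be the part of the new surface coming from $\{|f_n|<t_k\}$, together with the cones attached to it. It contains the preimage of $(1-3\cdot4^{-k})B$. Its genus and its number of boundary components are $O(A_n)$. This proves (P). We choose the conformal structure on the new surface as before, so that \eqref{energy} still holds.

\begin{remark}
For a holomorphic curve $\bar a=0$, so $a\geq c$ for every $\gamma$. The same argument with $\rho=|f_n-x|^2$ and the coarea formula give the bound on $N_n$ in (b).
\end{remark}

\subsection{Construction of the invariant measure}\label{measure}

A component of $\Sigma_n$ that is not hyperbolic is a sphere, a torus, $\C$ or $\C^*$. It has cut-off functions tending to $1$ whose Dirichlet integrals tend to $0$. By \eqref{cacc} and \eqref{energy}, these components have total area $o(A_n)$, and we discard them.

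Let $t<t'<1$, and let $\chi$ be a cut-off function supported in $t'B$ and equal to $1$ on $tB$. Apply Lemma \ref{hardy} to $\chi\circ f_n$ on the set $S_n$ given by (P) for $t'$. The Poincar\'e metric of $\Sigma_n$ is smaller than that of $S_n$, so
\begin{equation}\label{area}
\mu(\Sigma_n\cap tB)=O(A_n).
\end{equation}

Fix a continuous function $k_0>0$ on $\D$ with $\int k_0\,d\mu=1$. Choose positive numbers $\eps_n\to0$ with $\int\bar e(f_n)\leq\eps_n^2A_n$. If $p$ is a covering, we call the disc $u=f_n\circ p$ \emph{good} when $\int k_0\,\bar e(u)\leq\eps_n$. By \eqref{average}, the other discs have measure at most $\eps_n$ for $dp/A_n$. Let $m_n$ be the image in $\XX$ of the restriction of $dp/A_n$ to the good discs. Lemma \ref{compact} applies to every convergent sequence of good discs with $n\to\infty$.

Let $\KK\subset\XX$ be compact. There is $t<1$ such that $u(\overline D)\subset tB$ for all $u\in\KK\cap\HH$. By Lemma \ref{compact}, for large $n$ every good disc in $\KK$ sends at least half of $D$ into $tB$. Hence, by \eqref{average} and \eqref{area},
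$$m_n(\KK)\leq2\mu(\Sigma_n\cap tB)/A_n=O(1).$$
After extraction, $m_n$ converges vaguely to a Radon measure $m$ on $\XX$. This measure is invariant, since $m_n$ differs from an invariant measure by a mass at most $\eps_n$. Each point of its support is a limit of good discs, so $m$ is carried by $\HH$.

\subsection{Identification of the limit}\label{limit}

Let $\varphi$ be a test form supported in $tB$. Choose a smooth function $\eta\geq0$ with compact support in $D$ and $\int\eta^3d\mu=1$. Put
$$I(u)=\int\eta^3u^*\varphi,\qquad\EE(u)=\int_De(u).$$
By \eqref{cacc}, $|I(u)|\leq C\EE(u)\leq C(1+\int k_0\bar e(u))$. So \eqref{average} gives
\begin{equation}\label{Tn}
\langle T_n,\varphi\rangle=\int I\,dm_n+O(\eps_n),\qquad\int\EE\,dm_n=O(1).
\end{equation}

We first control the discs near infinity in $\XX$. We claim that
\begin{equation}\label{cubic}
|I(u)|\leq C\EE(u)^{3/2}\quad\text{if $u$ sends half of $D$ outside $tB$.}
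\end{equation}
We use Wente's inequality \cite{W}: for smooth functions with compact support in the plane,
$$\Big|\int h_0\,dh_1\wedge dh_2\Big|\leq C\|dh_0\|_2\|dh_1\|_2\|dh_2\|_2.$$
The form $u^*\varphi$ is a finite sum of terms $h_0\,dh_1\wedge dh_2$, where each $h_i$ is the composition with $u$ of a fixed test function on $tB$. As $h_i$ vanishes on half of $D$, Poincar\'e's inequality gives $\|h_i\|_{W^{1,2}(D)}\leq C\EE(u)^{1/2}$. Apply Wente's inequality to the functions $\eta h_i$. The error terms are bounded by integrals of $|h_0h_1||dh_2|$ and $|h_0h_2||dh_1|$, which are controlled by the embedding $W^{1,2}\subset L^4$. This proves \eqref{cubic}.

Let $\delta>0$. There is a compact set $\KK\subset\XX$ such that, for large $n$, every good disc outside $\KK$ has $\EE(u)\leq\delta^2$ and sends half of $D$ outside $tB$. Otherwise Lemma \ref{compact} would fail for a sequence tending to a constant in $\partial B$. Choose a continuous $\psi:\XX\to[0,1]$ with compact support, equal to $1$ on $\KK$ and on the support of $I|_\HH$. By \eqref{Tn} and \eqref{cubic},
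$$\int(1-\psi)|I|\,dm_n\leq C\delta.$$

Extend $I|_\HH$ to a continuous function $\tilde I$ on $\XX$. By Lemma \ref{compact}, $I-\tilde I$ tends to $0$ uniformly on the good discs in the support of $\psi$. Therefore
$$\int\psi I\,dm_n\longrightarrow\int\psi\tilde I\,dm=\int I\,dm=\langle T_m,\varphi\rangle,$$
where the last equality is \eqref{kernel}. Letting $\delta\to0$ gives $T=T_m$.

\subsection{The converse}

Let $T=T_m$ have mass $1$. We glue triangles with rational weights, as one does for branched surfaces. Fix $t<1$ such that $T$ does not charge $\partial(tB)$. Let $\Delta\subset\D$ be an equilateral geodesic triangle of area $1$ centred at $0$, so that $T=\int u_*[\Delta]\,dm(u)$.

In the Klein model, $\Delta$ is a Euclidean equilateral triangle. Divide it into $k^2$ equal triangles. For $u\in\HH$, let $\sigma(u):\Delta\to\C^N$ be affine on each of them, with values at the vertices obtained by rounding those of $u$ to the lattice $k^{-2}\mathbb Z^{2N}$. By Lemma \ref{compact}, $\sigma(u)-u\to0$ in Lipschitz norm as $k\to\infty$, uniformly on $\HH$.

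Consider the finitely many maps $\sigma$ whose image meets $t\overline B$ and whose weight $w_\sigma=m\{u:\sigma(u)=\sigma\}$ is positive. For large $k$ these weights are finite. The half-turn about the midpoint of a side of $\Delta$ preserves $m$ and reverses that side with its subdivision. So, for each parametrized arc meeting $t\overline B$, the $\sigma$ that restrict to this arc on the given side have the same total weight as those that restrict to the reversed arc.

These are homogeneous linear equations with integer coefficients. They have a solution in even positive integers $q_\sigma$ such that, for some $q>0$, all the ratios $q_\sigma/(qw_\sigma)$ are within $1/k$ of $1$. Take $q_\sigma$ copies of each $\sigma$, and glue in opposite pairs all the sides that meet $t\overline B$. We get a compact oriented surface whose boundary is mapped outside $t\overline B$. Let $\Sigma$ be its part above $tB$. As $k\to\infty$, the current $[\Sigma]/q$ tends to $T|_{tB}$, and $\operatorname{area}(\Sigma)/q$ tends to the mass of $T|_{tB}$.

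A surface made of $F$ triangles has genus at most $F$. So for $s<s'<t$ and $k$ large, the genus of $\Sigma\cap sB$ is at most
$$2q\;m\{u:u(\Delta)\cap s'\overline B\neq\emptyset\},$$
and the last factor is finite and independent of $t$. Dilate $\Sigma$ by $1/t$, let $t\to1$ and take a diagonal sequence. The surfaces obtained satisfy the genus bounds and $T_n\to T$. Their defect is $o(A_n)$ because $T$ is positive of mass $1$. This proves Theorem \ref{one}.

\section{Proof of Theorem \ref{two}}

\subsection{A lower bound for the area}

In case (a), the following lemma plays the role of Lelong's inequality.

\begin{lemma}\label{lelong}
Let $\Phi$ be as in (a), and let $\delta,M>0$. Let $f:P\to B$ be an immersion of a surface without boundary, with $\tau>0$ and $\int_P\Phi(1/\tau)\,dA\leq M$. Assume that $x\in f(P)$ and that $\{|f-x|\leq s\}$ is compact for all $s<\delta$. Then the area of $P$ is at least a positive constant depending only on $\delta$, $M$, $\Phi$ and $J$.
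\end{lemma}

\begin{proof}
The function $w(s)=\int_{|f-x|<s}\tau\,dA$ is positive and nondecreasing on $(0,\delta)$. For $j\in\mathbb Z$, let $I_j$ be the interval on which $4^{-j-1}<w\leq4^{-j}$. It is empty unless $2^{-j}\leq\kappa$, where $\kappa=C\operatorname{area}(P)^{1/2}$. We consider only the indices with $|I_j|>0$.

Let $P_j$ be the part of $P$ where $|f-x|$ lies in the interior of $I_j$. Write its area as $2\cdot4^{-j}y_j$. By Stokes' formula and \eqref{iso}, almost every level $\{|f-x|=s\}$ with $s\in I_j$ has length at least $c2^{-j}$. The coarea formula then gives $|I_j|\leq C2^{-j}y_j$. Since $\int_{P_j}\tau\,dA\leq4^{-j}$, we have $1/\tau\geq y_j$ on at least half of $P_j$. Thus
$$\delta\leq C\sum_j2^{-j}y_j,\qquad\sum_j4^{-j}y_j\Phi(y_j)\leq M.$$

Let $\Lambda>0$. The indices with $\Phi(y_j)\geq2^j\Lambda$ contribute at most $M/\Lambda$ to the first sum. For the others, $y_j$ is at most the measure of $\{y\geq0:\Phi(y)<2^j\Lambda\}$. Summing a geometric series for each $y$, we obtain
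$$\delta\leq\frac{CM}{\Lambda}+C\int_0^\infty\min\Big(\kappa,\frac{\Lambda}{\Phi(y)}\Big)dy.$$
Choose $\Lambda$ so that the first term is $\delta/2$. The integral tends to $0$ with $\kappa$ by dominated convergence, so $\kappa$ is bounded below.
\end{proof}

\subsection{Setting up the proof}\label{setup}

The surgery of Section \ref{simplify} would destroy embeddedness. We first check that it is not needed, because (P) already holds.

In case (b), choose balls between $tB$ and $\frac{1+t}2B$, with boundary transverse to $\Sigma_n$, for which $N_n=O(A_n)$. Let $S_n$ be the part of $\Sigma_n$ in such a ball.

In case (a), we adapt \cite[\S2.1]{dT1}. Choose $t<t'<t''<1$, with the spheres of radii $t'$ and $t''$ transverse to all the $\Sigma_n$. Form the graph whose edges are the circles of $\Sigma_n\cap\partial(t'B)$ and whose vertices are the pieces into which they cut $\Sigma_n\cap t''B$. Its first Betti number is at most the genus of $\Sigma_n\cap t''B$.

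Mark the pieces adjacent to $\partial(t'B)$ that meet $tB$ or reach $\partial(t''B)$. By Lemma \ref{lelong} with $M=1$, each marked piece has $\int\Phi(1/\tau)\,dA\geq c$, so there are $O(A_n)$ of them. Removing $O(A_n)$ edges therefore leaves a forest with at most one marked vertex in each tree. Cut $\Sigma_n\cap t''B$ along the corresponding circles, and let $S_n$ be the union of the components that meet $tB$. None of them reaches $\partial(t''B)$. So $S_n$ has $O(A_n)$ boundary circles, and (P) follows.

Sections \ref{measure} and \ref{limit} now give $T=T_m$, where $m$ is obtained from the embedded surfaces themselves. We say that $u,v\in\HH$ \emph{cross} if $u(a)=v(b)$ at points where both maps are immersions, and the two image germs are distinct. By positivity of intersections \cite[Appendix E]{MS}, such an intersection is isolated and has a nonzero index $\iota$.

We shall prove that no two discs in the support of $m$ cross. Suppose that $u_0$ and $v_0$ do. By invariance we may assume that they cross at $x_0=u_0(0)=v_0(0)$. Choose a disc $D_0\Subset D$ centred at $0$ such that both maps embed $\overline D_0$ and the images meet only at $x_0$. We can find neighbourhoods $\mathcal U$ of $u_0$ and $\mathcal V$ of $v_0$ in $\XX$ with the following properties.
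\begin{enumerate}
\item[(i)] There is no relation $v=u\circ g$ with $u\in\mathcal U$, $v\in\mathcal V$, $g\in\Aut$ and $g(\overline D_0)\cap\overline D_0\neq\emptyset$.
\item[(ii)] Holomorphic maps $u\in\mathcal U$ and $v\in\mathcal V$ embed $\overline D_0$. The map $(a,b)\mapsto u(a)-v(b)$ has no zero on $\partial(D_0\times D_0)$ and has degree $\iota$.
\item[(iii)] There are a small closed ball $W$ around $x_0$ and a compact interval $R$ of small radii with the following property. For $(x,r)\in W\times R$ and $u,v$ as in (ii), the preimages of $\overline B(x,r)$ in $\overline D_0$ are closed discs inside $\frac12D_0$. Moreover $u(D_0)$ and $v(D_0)$ cut $\partial B(x,r)$ transversally, along disjoint circles $L_u$ and $L_v$ of linking number $\pm\iota$.
\end{enumerate}
Indeed, these properties hold for $(u_0,v_0)$ and they are open. For (i), this is because the automorphisms $g$ in question form a compact set.

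Multiply $m_n$ by a continuous cut-off function supported in $\mathcal U$ and positive at $u_0$, and normalize the result. These probability measures converge weakly. By Skorokhod's representation theorem they are the laws of random good discs $U_n$ that converge almost surely to a random disc $U\in\mathcal U\cap\HH$. Construct $V_n\to V$ in $\mathcal V$ in the same way, independently of $(U_n)$. By Lemma \ref{compact}, the convergence holds in $W^{1,2}(D)$.

The laws of $U_n$ and $V_n$ are at most $Cm_n$. By \eqref{average}, for every positive measure $\nu$ on $\Sigma_n$,
\begin{equation}\label{expect}
\mathbb E\,[U_n^*\nu(D)+V_n^*\nu(D)]\leq C\nu(\Sigma_n)/A_n.
\end{equation}
Since $\Sigma_n$ is embedded, an equality $U_n(a)=V_n(b)$ implies $V_n=U_n\circ g$ with $g(b)=a$. So by (i),
\begin{equation}\label{disjoint}
U_n(\overline D_0)\cap V_n(\overline D_0)=\emptyset.
\end{equation}

\subsection{Absence of crossings in case (a)}

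Apply \eqref{expect} to $\nu=\Phi(1/\tau)\,dA$. By Fatou's lemma we can fix an outcome and a subsequence along which $U_n^*\nu(D)$ and $V_n^*\nu(D)$ are at most some $M$.

We claim that $U_n\to U$ uniformly on $\overline D_0$. If not, there are $\delta>0$ and, after extraction, points $\zeta_n\to\zeta\in\overline D_0$ with $|U_n(\zeta_n)-U(\zeta)|\geq3\delta$. After a further extraction, $U_n\to U$ uniformly on almost every small circle centred at $\zeta$. Let $P$ be the disc bounded by such a circle, so small that $|U-U(\zeta)|<\delta$ on $\overline P$. For large $n$, the curve $U_n(\partial P)$ avoids $B(U_n(\zeta_n),\delta)$. Lemma \ref{lelong} bounds the area of $U_n|_P$ from below, independently of $P$. But this area tends to that of $U|_P$, which is arbitrarily small. This proves the claim.

The same holds for $V_n$. By (ii), $U_n(D_0)$ and $V_n(D_0)$ then meet for large $n$, contradicting \eqref{disjoint}.

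\subsection{Absence of crossings in case (b)}

\paragraph{Heavy points.}
Call a point \emph{heavy} if it belongs to $U(\overline D_0)$ or to $V(\overline D_0)$ with positive probability. There are only countably many heavy points. Otherwise infinitely many points would belong to, say, $V(\overline D_0)$ with probability at least some $\eps>0$. With probability at least $\eps^2$, two independent copies of this disc would have infinitely many common points, and hence a common germ. By Fubini's theorem, some fixed disc would share a germ with a set of discs of positive $m$-measure. By \eqref{kernel} with $k=k_0$, the current $T$ would charge that disc.

\paragraph{Choice of a sphere.}
By Fatou's lemma, we can fix $x\in W$ and a subsequence such that $\int_RN_n(x,r)\,dr=O(A_n)$. We consider only radii $r\in R$ for which $\partial B(x,r)$ is transverse to all the $\Sigma_n$.

Almost surely, there are round discs $D_n$ between $\frac12D_0$ and $D_0$ with $\sup_{\partial D_n}|U_n-U|\to0$. For large $n$, the set $D_n\cap\{|U_n-x|=r\}$ is then a finite union of Jordan curves. Orient them as the boundary of $\{|U_n-x|<r\}$, and call their parametrized images \emph{ovals}. By strong $W^{1,2}$ convergence and Stokes' formula, the sum of the ovals tends to $L_U$ as a current.

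Let $\ell_n(r)$ be the length of $U_n$ on $D_0\cap\{|U_n-x|=r\}$, and let $\ell(r)$ be the length of $L_U$. By lower semicontinuity of the mass, $\liminf\ell_n(r)\geq\ell(r)$. By the coarea formula and strong convergence, $\int_R\ell_n\to\int_R\ell$. So $\ell_n\to\ell$ in $L^1(R)$ almost surely. After extraction, for almost every $r$ we have $\ell_n(r)\to\ell(r)$ almost surely. We arrange the same for $V_n$.

Fix such a radius $r$ for which the sphere $S=\partial B(x,r)$ contains no heavy point and, after a last extraction, $N_n(x,r)=O(A_n)$. This is possible by Fatou's lemma. Since $S$ is compact and has no heavy point,
\begin{equation}\label{light}
q(\delta):=\sup_{y\in S}\mathbb P\big(\operatorname{dist}(y,U(\overline D_0)\cup V(\overline D_0))\leq\delta\big)\longrightarrow0\quad\text{as }\delta\to0.
\end{equation}

\paragraph{Linking numbers.}
The statements in this paragraph hold almost surely for large $n$. The length of the ovals outside any neighbourhood of $L_U$ tends to $0$. Given a thin tube around $L_U$ in $S$, each oval therefore lies in the tube or avoids the tube of half the radius. By the convergence of currents, one of the ovals in the tube winds around it, so its length is almost $\ell(r)$ or more. Consequently there is one oval $\gamma_n$ that tends to $L_U$ and is homologous to it in the tube, and the total length of the other ovals tends to $0$.

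Let $\Delta_n\subset D_n$ be the disc bounded by the Jordan curve that parametrizes $\gamma_n$. We have $\int_{\gamma_n}\lambda\to\int_{L_U}\lambda>0$, whereas $\int_{\Delta_n}U_n^*\omega\geq-o(1)$ by \eqref{omega}. So $\gamma_n$ is oriented as the boundary of $\Delta_n$. Let $\beta_n$ be the sum of the ovals coming from the interior of $\Delta_n$. The part of the chain $U_n|_{\Delta_n}$ inside $S$ has boundary $\gamma_n+\beta_n$, and the part outside $S$ has boundary $-\beta_n$. Define $\gamma_n'$ and $\beta_n'$ in the same way for $V_n$.

Both sides of $S$ in $\C^2\cup\{\infty\}$ are $4$-balls. Cycles of $S$ that bound disjoint chains in such a ball have linking number zero. So \eqref{disjoint} gives
$$\lk(\gamma_n+\beta_n,\gamma_n'+\beta_n')=0,\qquad\lk(\beta_n,\beta_n')=0.$$
By (iii), $\lk(\gamma_n,\gamma_n')\neq0$. Hence $\lk(\beta_n,\gamma_n')\neq0$ or $\lk(\gamma_n,\beta_n')\neq0$. A short oval can link a curve only if it is close to that curve. So, for any $\delta>0$, the following event has probability tending to $1$: some oval of $U_n$ lies within $\delta$ of $V(\overline D_0)$, or some oval of $V_n$ lies within $\delta$ of $U(\overline D_0)$.

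\paragraph{Counting.}
Mark one point on each component of $\Sigma_n\cap S$. Every oval covers such a component, so it passes through a marked point. By \eqref{expect} applied to a Dirac mass, a given marked point lies in $U_n(D)$ with probability at most $C/A_n$, and likewise for $V_n$. Now $U_n$ is independent of $V$, and $V_n$ is independent of $U$. The event above therefore has probability at most
$$C\,\frac{N_n(x,r)}{A_n}\,q(\delta)\leq Cq(\delta).$$
For small $\delta$ this contradicts \eqref{light}.

\subsection{Laminarity of the limit}

We now know that no two discs in the support of $m$ cross. The critical points of a nonconstant holomorphic disc are isolated. By Fubini's theorem, there is a linear projection $\pi:\C^2\to\C$ such that, for $m$-almost every nonconstant $u$, the map $\pi\circ u$ is a local diffeomorphism almost everywhere.

For such a $u$, consider the open subsets of $D$ that $\pi\circ u$ maps diffeomorphically onto an open dyadic square. Any two of them are disjoint or nested, and the maximal ones cover almost all of $D$. Their images under $u$ are holomorphic graphs over dyadic squares. We insert this decomposition in \eqref{kernel} with $k=1_D$, and group the graphs according to their square $Q$. This gives
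$$T=\sum_Q\int[\Gamma]\,d\nu_Q(\Gamma).$$
Each $\nu_Q$ is finite, since $T$ has finite mass and the areas of the graphs over $Q$ are bounded below.

If two of these graphs meet, their squares are nested. As there is no crossing, the set over which they coincide is open and closed in the smaller square. So one graph contains the other. Thus $T$ is laminar, which proves (a) and (b).

\begin{remark}
Take the standard structure, and drop the assumption on $T$ in (b). Let $Y$ be the union of the curves in Siu's decomposition of $T$. The restriction of $m$ to the discs not contained in $Y$ is invariant and represents the diffuse part of $T$. Conditioning $U$ and $V$ to be such discs preserves independence and \eqref{expect}. The same proof then shows that the diffuse part is laminar.
\end{remark}

\section{Examples}

In this section $J$ is the standard structure of $\C^2$, with coordinates $(z,w)$.

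\subsection{Optimality of the condition on $\Phi$}

Suppose that $\int_0^\infty dy/\Phi(y)=\infty$. Choose distinct points $a_1,\dots,a_n$ that become equidistributed in $D$ for Lebesgue measure. Take $0<\eps\leq n^{-2}$ so small that the discs of radius $\eps$ around them are disjoint.

Let $y(r)\in[0,\infty]$ be the measure of $\{s\geq0:\Phi(1+s)\leq\eps/r\}$. This function is nonincreasing, and
$$\int_0^\eps y(r)\,dr=\int_0^\infty\frac{\eps\,ds}{\Phi(1+s)}=\infty.$$
So there is a smooth function $h$ with compact support in $(0,\eps)$ such that $0\leq h\leq y/2$ and $\int h=2$. Put
$$F(z)=\sum_i\int_{|z-a_i|}^\infty h(r)\,dr.$$
Let $\Sigma_n$ be the part in $B$ of the union of the lines $\{z=a_i\}$ and the graphs $\{w=a_j+F(z)\}$. Since $F(a_i)=2$, these sheets meet only outside $\overline B$. So $\Sigma_n$ is embedded and has genus $0$.

As $F$ is real, on the graphs we have $1/\cos\theta=\sqrt{1+|\nabla F|^2}$. At distance $r$ from $a_i$, if $h(r)>0$, this gives $\Phi(1/\cos\theta)\leq\Phi(1+h(r))\leq\eps/r$. On each graph,
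$$\int_{\{\nabla F\neq0\}}\Phi(1/\cos\theta)\,dA\leq2\pi n\eps\int_0^\eps(1+h)\,dr\leq\frac{6\pi}n.$$
Elsewhere $\theta=0$. Thus $A_n$ is of order $n$, the defect is $O(1)$, and $\int_{\Sigma_n}\Phi(1/\cos\theta)\,dA=O(A_n)$.

The limit is a positive multiple of $\int_D([z=a]+[w=a])\,da$, which is a K\"ahler form near $0$. It is not laminar, because a laminar current has a single tangent direction at almost every point. This completes the proof of Theorem \ref{two}.

\subsection{The condition on the defect}

In Theorem \ref{one}, the condition $E_n=o(A_n)$ cannot be replaced by the positivity of $T$. Take a complex line through $0$, and replace its part in $\frac12B$ by a great hemisphere of $\partial(\frac12B)$ with the same boundary. The average of this disc under $U(2)$ is
$$T_0=dd^c\log\max(|(z,w)|,\tfrac12).$$
Indeed, by Crofton's formula the difference is a closed invariant current of order $0$ carried by the sphere. It is therefore given by a closed invariant $1$-form on the sphere, and so it vanishes.

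A positive multiple of $T_0$ is thus a limit of normalized surfaces of genus $0$. But $T_0$ charges the sphere, which meets every holomorphic disc in a set of zero area. So $T_0$ is not woven.

\subsection{A laminar current that is not solenoidal}

Demailly's current $dd^c\log\max(|z|,|w|,\frac12)$ is a classical example of a closed laminar current. Suppose that it equals $T_m$. By \eqref{kernel}, almost every nonconstant disc lies in its support. If such a disc meets $\{|w|<|z|=\frac12\}$, then $z$ is constant on it, and it stays in the compact set $\{|w|\leq|z|=\frac12\}$. These discs form an invariant set of positive measure. They define a nonzero closed positive current with compact support in $B$, which is impossible since $\omega$ is exact.

\end{document}
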